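\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\newtheorem{corol}[them]{Corollary}
\newtheorem{pro}[them]{Proposition}
\newtheorem{Def}[them]{Definition}
\newtheorem{Rema}[them]{Remark}

\begin{document}
\title{A variational problem for the gap eigenvalues of one-dimensional
Dirac operators:\\ sharp critical Lieb--Thirring inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirac operator of mass $m$ on the line with a real
potential $V$, which is an integrable function or a finite measure. For
Schr\"odinger operators, the optimal bound on the whole discrete spectrum
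in terms of $\int|V|$ is the critical Lieb--Thirring inequality of
Hundertmark, Lieb and Thomas. We determine its counterparts for Dirac
operators, for which optimal bounds of this kind have been available only
for a single eigenvalue. The eigenvalues in the gap satisfy
$\sum\arccos(|\lambda|/m)\le\int|V|$ if $V$ is electrostatic, and
$\sum_{\lambda>0}\arccosh(m/\lambda)\le\int V_+$ if $V$ is a Lorentz scalar.
Both bounds are optimal for every prescribed finite set of eigenvalues.
Apart from trivial cases, equality holds only for a single delta function.
In particular, we find the best constant in the critical inequality of
Frank and Simon.
\end{abstract}

\section{Introduction}

Bounds on eigenvalues in terms of integrals of the potential are a basic
tool in quantum mechanics and in spectral theory. They have been studied
intensively since the work of Lieb and Thirring \cite{LT} on the stability
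of matter. Physically, such a bound says how much potential is needed to
create a given family of bound states.

For the operator $-d^2/dx^2-V$ with negative eigenvalues $E_k$, the critical
inequality is
\begin{equation}\label{HLT}
\sum_k 2\sqrt{|E_k|}\le\int_\R V_+\,dx .
\end{equation}
Weidl \cite{W} proved it with a larger constant, and Hundertmark, Lieb and
Thomas \cite{HLT} obtained the sharp form. Each term on the left is the
weight of the delta function that produces $E_k$ on its own. Thus nothing is
saved by producing several eigenvalues together. The inequality has been
extended to matrix potentials \cite{HLW} and to Jacobi matrices \cite{HS}.
The sharp constants for the moments of order between $1/2$ and $3/2$ were
found recently \cite{RS,OAI}.

Much less is known for the Dirac operator
\[
D_m=J\frac{d}{dx}+m\sigma_3,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad m>0,
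\]
whose perturbations have eigenvalues in the gap $(-m,m)$. Frank and Simon
\cite{FS} proved a critical inequality, which bounds
$\sum(m-|\lambda_k|)^{1/2}$ by a combination of $\int|V|$ and
$\int|V|^{3/2}$. Dolbeault, Gontier, Pizzichillo and Van Den Bosch
\cite{DGPV} found the optimal bound on the lowest eigenvalue in terms of
$\|V\|_{L^p}$. On the line, in the limiting case $p=1$, it takes the form
$\arccos(\lambda/m)\le\|V\|_{L^1}$. They also derived Lieb--Thirring
inequalities. Neither paper determines the best constants for sums of
eigenvalues.

Single eigenvalues have also been treated for complex potentials by Cuenin,
Laptev and Tretter \cite{CLT}, and for Lorentz scalar potentials by Gontier
and Van Den Bosch \cite{GV}. In three dimensions, Ammari and Qiu \cite{AQ}
proved the conjecture of Esteban, Lewin and S\'er\'e \cite{ELS} that a point
charge gives the lowest Dirac--Coulomb eigenvalue. To our knowledge, the
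exact counterpart of \eqref{HLT} has remained open.

In this paper we study the operators
\begin{equation}\label{main}
D_m-V(x)\diag(1,\ep),\qquad \ep=\pm1 .
\end{equation}
The potential is called \emph{electrostatic} if $\ep=1$ and \emph{scalar}
if $\ep=-1$. Our aim is to solve the variational problem
\[
\underset{V}{\hbox{Minimize }}\int_\R|V|\,dx
\]
under the constraint that given distinct numbers
$\lambda_1,\dots,\lambda_N$ in the gap are eigenvalues of \eqref{main}. In
the scalar case the spectrum is symmetric about $0$, and we take the
$\lambda_k$ positive. We will show that the infimum is
\[
\sum_{k=1}^N\arccos\frac{|\lambda_k|}{m}\quad(\ep=1),\qquad\qquad
\sum_{k=1}^N\arccosh\frac{m}{\lambda_k}\quad(\ep=-1),
\]
and that no function attains it.

We admit measures in the spirit of Liang, Lin and Matano \cite{LLM}, who
maximized the speed of KPP travelling waves over periodic coefficients of
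given integral. They extended their problem to measures, proved that it is
stable under limits, and showed that an array of delta functions is
extremal. Our argument has three similar steps. Their comparison with the array
relies on a positive eigenfunction, which is not available here. We
use the stability to replace an arbitrary potential by a finite
array, and then pull the array apart.

For this last step we borrow from \cite{HLT} the idea of freezing the decay
rate of the eigenfunctions and proving that partial sums of the resulting
eigenvalues are monotone in that rate. In \cite{HLT} the monotonicity
follows from the convexity of Ky Fan norms. Here the sums involve a
nonlinear function of the eigenvalues, and we prove their monotonicity by a
sum rule (Lemma \ref{sumrule}), which is the main new ingredient.

The plan of the paper is the following. Section 2 contains the notation and
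the main results. In Section 3 we study the operator \eqref{main} when $V$
is a measure. In Section 4 we solve the problem for finite arrays of delta
functions, and in Section 5 we deduce the main results. Two algebraic lemmas
used in Section 4 are proved in Section 6.

\section{Notation and main results}

\subsection{Basic notation}

Let $\mu=\mu_+-\mu_-$ be a finite real Borel measure on $\R$. We treat the
two kinds of potential together by means of the following notation.
\[
\begin{array}{c|ccccccc}
\ep & C & S & \Theta & \ell(\theta) & r(\theta) & f(\theta) & M(\mu)\\ \hline
1 & \cos & \sin & (0,\pi) & \cos\theta & \sin\theta &
\min\{\theta,\pi-\theta\} & |\mu|(\R)\\
-1 & \cosh & \sinh & (0,\infty) & 1/\cosh\theta & \tanh\theta & \theta & \mu_+(\R)
\end{array}
\]
In both cases
\begin{equation}\label{ident}
C^2+\ep S^2=1,\qquad (C/S)'=-1/S^2,\qquad \ell^2+r^2=1,\qquad Sr'/r=\ell .
\end{equation}
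We also set
\[
B=\begin{pmatrix}0&\ep\\-1&0\end{pmatrix},\qquad
e(t)=\begin{pmatrix}C(t)\\-S(t)\end{pmatrix}.
\]
Then $\exp(tB)=C(t)I+S(t)B$, and
\begin{equation}\label{det}
\exp(vB)e(t)=e(t+v),\qquad \det\big(e(s),e(t)\big)=S(s-t).
\end{equation}

\begin{Def}
Let $P(x)=\mu((-\infty,x])$ and $U(x)=\exp(-P(x)B)$. We define the operator
$H_{m,\mu}$ in $L^2(\R;\mathbb C^2)$ by
\[
H_{m,\mu}\psi=U^{T}J(U\psi)'+m\sigma_3\psi
\]
on the domain $\{\psi\,|\,U\psi\in H^1(\R;\mathbb C^2)\}$. We call $\mu$ an
\textbf{array} if it is a finite linear combination of delta functions.
\end{Def}

We have $U^TJU=J$ and $JB=\diag(1,\ep)$. Hence $H_{m,\mu}$ is the operator
\eqref{main} when $\mu=V\,dx$ with $V\in L^1(\R)$. At an atom of weight $v$,
the definition imposes the condition
\begin{equation}\label{jump}
\psi(x+)=\exp(vB)\psi(x-).
\end{equation}
This is the point interaction that arises as a limit of narrow potentials
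of integral $v$ (see \cite{S}).

For fixed $m$ we define
\[
\Phi(\mu)=\sum f(\theta),
\]
where the sum runs over all $\theta\in\Theta$ such that $m\ell(\theta)$
belongs to the spectrum of $H_{m,\mu}$. The set $m\ell(\Theta)$ is $(-m,m)$
if $\ep=1$ and $(0,m)$ if $\ep=-1$.

\subsection{Main results}

\begin{them}[Lieb--Thirring inequality]\label{bound}
For every finite real measure $\mu$, the spectrum of $H_{m,\mu}$ in
$m\ell(\Theta)$ consists of isolated simple eigenvalues, and
$\Phi(\mu)\le M(\mu)$. In other words,
\begin{align}
\sum_{-m<\lambda<m}\arccos\frac{|\lambda|}{m}&\le|\mu|(\R)
&&\hbox{if }\ep=1,\label{el}\\
\sum_{0<\lambda<m}\arccosh\frac{m}{\lambda}&\le\mu_+(\R)
&&\hbox{if }\ep=-1,\label{sc}
\end{align}
where $\lambda$ runs over the eigenvalues.
\end{them}

There is no condition on the sign or the size of $\mu$. The next theorem
shows that the summands cannot be increased at any point.

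\begin{them}[Optimal potential]\label{optimal}
\begin{enumerate}
\item[{\rm(i)}] Let $M(\mu)>0$. Then $\Phi(\mu)=M(\mu)$ if and only if
$\mu$ is a single delta function whose weight $v$ satisfies
$|v|\le\pi/2$ when $\ep=1$, or $v>0$ when $\ep=-1$.
\item[{\rm(ii)}] Let $\theta_1,\dots,\theta_N\in\Theta$ be distinct. The
infimum of $\int|V|\,dx$, over all real $V\in C_0^\infty(\R)$ such that every
$m\ell(\theta_k)$ is an eigenvalue of \eqref{main}, equals
$\sum_kf(\theta_k)$.
\end{enumerate}
\end{them}

The first consequence gives the best constant in the critical inequality
of \cite{FS}, without the term $\int|V|^{3/2}$.

\begin{corol}\label{corFS}
For real $V\in L^1(\R)$, the eigenvalues of $D_m-V$ in $(-m,m)$ satisfy
\[
\sum_k(m-|\lambda_k|)^{1/2}\le\sqrt{\frac m2}\int_\R|V|\,dx ,
\]
and the constant is optimal.
\end{corol}

The second consequence concerns an arbitrary variable mass $W$. It can also
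be read as a bound on the eigenvalues $\lambda^2$ of the Witten Laplacians
$-d^2/dx^2+W^2\pm W'$.

\begin{corol}\label{corW}
Let $W\in L^1_{loc}(\R)$ be real, let $t>0$, and suppose that
$(t-W)_+\in L^1(\R)$. Then the spectrum of $J\,d/dx+W\sigma_3$ satisfies
\[
\sum_{0<\lambda<t}\arccosh\frac t\lambda\le\int_\R(t-W)_+\,dx .
\]
\end{corol}

\begin{Rema}
A weaker form of \eqref{el} follows from known results. The operator
$(D_m-V)^2-m^2$ is unitarily equivalent, through $U$, to a Schr\"odinger
operator whose matrix potential has eigenvalues $\pm2mV$. The matrix version
\cite{HLW} of \eqref{HLT} then gives \eqref{el} with each summand replaced
by its sine. That bound is not attained by delta functions, and it gives
only the constant $\sqrt m$ in Corollary \ref{corFS}.
\end{Rema}

\section{Dirac operator with a Borel-measure potential}

\begin{pro}\label{wellposed}
The operator $H_{m,\mu}$ is self-adjoint, and its eigenvalues are simple.
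The resolvent $(H_{m,\mu}-i)^{-1}$ is norm continuous with respect to $m$
and to uniform convergence of $P$. If $\mu$ is an array, the spectrum in
$(-m,m)$ consists of eigenvalues.
\end{pro}

\begin{proof}
The operator $J\,d/dx$ is self-adjoint on $H^1$, and $U$ and $U^{-1}$ are
bounded. Hence $H_{m,\mu}$ is self-adjoint. We can write
\[
H_{m,\mu}-i=U^T\Big(J\frac d{dx}+(U^T)^{-1}(m\sigma_3-i)U^{-1}\Big)U .
\]
The middle factor is an isomorphism from $H^1$ to $L^2$, and all three
factors depend continuously on $(m,P)$ in norm. This gives the continuity
of the resolvent.

If $H_{m,\mu}\psi=\lambda\psi$, then $\phi=U\psi$ solves
\begin{equation}\label{ode}
\phi'=UAU^{-1}\phi,\qquad
A=\begin{pmatrix}0&m+\lambda\\m-\lambda&0\end{pmatrix}.
\end{equation}
The Wronskian of two square integrable solutions is constant and
integrable, so it vanishes. Thus $\lambda$ is simple.

If $\mu$ is an array, then $H_{m,\mu}$ and $D_m$ agree on the $H^1$ functions
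that vanish at the atoms. Their resolvents therefore differ by an operator
of finite rank, and their essential spectra coincide.
\end{proof}

We will use two standard facts \cite[Theorems VIII.23, VIII.24]{ReedSimon}.
Under strong resolvent convergence, each point in the spectrum of the limit
is a limit of points in the spectra of the approximating operators. Under
norm resolvent convergence, the spectral projection of a bounded interval
converges in norm if the end points lie outside the spectrum of the limit.

\begin{lem}\label{approx}
For every $\mu$ there are arrays $\mu_\nu$ $(\nu=1,2,\dots)$ with rational
weights, whose distribution functions converge uniformly to $P$, such that
\[
M(\mu_\nu)\le M(\mu),\qquad
\Phi(\mu)\le\liminf_{\nu\to\infty}\Phi(\mu_\nu).
\]
\end{lem}

\begin{proof}
Let $P^\pm$ be the distribution functions of $\mu_\pm$. We define $\mu_\nu$
by its distribution function
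$\nu^{-1}(\lfloor\nu P^+\rfloor-\lfloor\nu P^-\rfloor)$. Only the last
assertion needs a proof. By Proposition \ref{wellposed}, finitely many
distinct points of the spectrum of $H_{m,\mu}$ in $m\ell(\Theta)$ are limits
of distinct eigenvalues of $H_{m,\mu_\nu}$. Since $f$ is continuous and
positive, every finite partial sum of $\Phi(\mu)$ is at most
$\liminf\Phi(\mu_\nu)$.
\end{proof}

It will be important to let the mass vary together with the eigenvalue.

\begin{Def}
Let $\tau\in\Theta$, $\kappa>0$ and $m'=\kappa/r(\tau)$. A \textbf{bound
state with parameters} $(\tau,\kappa)$ is a real eigenfunction of
$H_{m',\mu}$ with eigenvalue $m'\ell(\tau)$.
\end{Def}

For this mass and this eigenvalue, the matrix in \eqref{ode} satisfies
\begin{equation}\label{eigvec}
Ae(-\tau/2)=\kappa e(-\tau/2),\qquad Ae(\tau/2)=-\kappa e(\tau/2),
\end{equation}
because $(S/C)^2(\tau/2)=(1-\ell(\tau))/(1+\ell(\tau))$. We write a bound
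state as
\begin{equation}\label{pq}
\psi(x)=p(x)\,e(-\tau/2)+q(x)\,e(\tau/2).
\end{equation}
When $q\not\equiv0$, we define
\[
\Gamma_\pm(\psi)=\frac{S(\tau)}{\kappa}\,
\frac{\int_\R(pq)_\pm\,dx}{\int_\R q^2\,dx},
\]
where $(pq)_\pm\ge0$ are the positive and negative parts of $pq$.

\section{The eigenvalue problem for arrays}

In this section $\mu=\sum_{a=1}^nv_a\delta(x-x_a)$ with $x_1<\dots<x_n$. If
$S(v_a)=0$, then $\exp(v_aB)=\pm I$, and the atom can be removed without
changing the spectrum or increasing $M(\mu)$. So we assume that $n\ge1$ and
$S(v_a)\ne0$ for all $a$. We put
\[
s_a=S(v_a),\qquad \zeta_a=\frac{C(v_a)}{S(v_a)},\qquad
d_a=x_{a+1}-x_a,\qquad c_a=\exp(-\kappa d_a),
\]
with the convention $c_0=c_n=0$. By \eqref{ident}, $\zeta_a^2+\ep=s_a^{-2}$.

\subsection{Basic estimates}

As is usual for point interactions (compare \cite{CMP}), we reduce the
problem to a tridiagonal matrix. Let $\psi$ be a bound state with parameters
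$(\tau,\kappa)$, and let $z=C(\tau)/S(\tau)$. Away from the atoms,
\eqref{eigvec} gives $p'=\kappa p$ and $q'=-\kappa q$. Square integrability
means that $q=0$ for $x<x_1$ and $p=0$ for $x>x_n$.

Take the determinant of \eqref{jump} with each of the independent vectors
$e(-\tau/2)$ and $e(v_a-\tau/2)$. By \eqref{det}, the condition at $x_a$ is
equivalent to
\begin{equation}\label{jump2}
\begin{split}
p(x_a-)/S(\tau)&=q(x_a+)/s_a-(\zeta_a+z)\,q(x_a-),\\
p(x_a+)/S(\tau)&=(\zeta_a-z)\,q(x_a+)-q(x_a-)/s_a .
\end{split}
\end{equation}
Set $y_a=q(x_a+)$, so that $q(x_a-)=c_{a-1}y_{a-1}$. The vector
$y\in\R^n$ determines $q$, and it determines $p(x_a\pm)$ through
\eqref{jump2}. The remaining conditions are $p(x_a+)=c_a\,p(x_{a+1}-)$ for
$a<n$ and $p(x_n+)=0$. They are the rows of the equation
\begin{equation}\label{pencil}
Ty=zRy,
\end{equation}
where $R=\diag(1-c_a^2)$, and the symmetric matrix $T$ is defined by
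\begin{equation}\label{form}
y^T(T-zR)y=\sum_{a=1}^n\Big[(\zeta_a-z)y_a^2-\frac2{s_a}c_{a-1}y_{a-1}y_a
+(\zeta_a+z)c_{a-1}^2y_{a-1}^2\Big].
\end{equation}
Thus a bound state with parameters $(\tau,\kappa)$ exists if and only if
$C(\tau)/S(\tau)$ is an eigenvalue of \eqref{pencil}.

The matrices $T$ and $R$ depend on $\kappa$ but not on $\tau$. The matrix
$R$ is positive definite, and $T$ is tridiagonal with nonzero entries next
to the diagonal. Hence every eigenvector has a nonzero first component, and
\eqref{pencil} has $n$ simple eigenvalues
\[
z_1(\kappa)>z_2(\kappa)>\dots>z_n(\kappa),
\]
which are smooth in $\kappa$. We choose real eigenvectors $y^k$ with
$(y^k)^TRy^k=1$. As $\kappa\to\infty$, we have $T\to\diag(\zeta_a)$ and
$R\to I$, so the $z_k$ tend to the numbers $\zeta_a$ arranged in decreasing
order. The following lemma is proved in Section 6.

\begin{lem}\label{factor}
If $z\in\mathbb C$ and $z^2+\ep=0$, then $T-zR$ is invertible and
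\[
\big((T-zR)^{-1}\big)_{11}=s_1^2(\zeta_1+z).
\]
Moreover, $z_k^2+\ep>0$ for all $k$. If $\ep=-1$, the number of $k$ with
$z_k>1$ equals the number of positive weights.
\end{lem}

Let $n_+=n$ if $\ep=1$, and let $n_+$ be the number of positive weights if
$\ep=-1$. For $k\le n_+$ we define $\tau_k(\kappa)\in\Theta$ by
$C(\tau_k)/S(\tau_k)=z_k$. Then $\tau_1<\dots<\tau_{n_+}$, and these are all
the values of $\tau$ for which a bound state exists. Let $\psi_k$ be the
bound state given by $y^k$, with components $p_k$ and $q_k$.

For $1\le a<n$ and $1\le k\le n$, set
\begin{equation}\label{b}
b_a^k=\frac{c_ay_a^k}{z_k^2+\ep}
\Big(\frac{y^k_{a+1}}{s_{a+1}}-(\zeta_{a+1}+z_k)\,c_ay_a^k\Big).
\end{equation}
For $k\le n_+$ we have $z_k^2+\ep=S(\tau_k)^{-2}$. Hence \eqref{jump2} and
the normalization of $y^k$ give
\begin{equation}\label{bpq}
b_a^k=S(\tau_k)\,p_kq_k\ \hbox{ on }(x_a,x_{a+1}),\qquad
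\int_\R q_k^2\,dx=\frac1{2\kappa}.
\end{equation}
The product $p_kq_k$ vanishes outside $[x_1,x_n]$, and therefore
\begin{equation}\label{Gamma}
\Gamma_\pm(\psi_k)=2\sum_{a<n}d_a\,(b_a^k)_\pm .
\end{equation}

\begin{lem}\label{slope}
For $k\le n_+$,
\[
\tau_k'(\kappa)=-2\sum_{a<n}d_ab_a^k,\qquad
|\tau_k'(\kappa)|\le\frac{S(\tau_k(\kappa))}{\kappa}.
\]
\end{lem}

\begin{proof}
First order perturbation theory gives $z_k'=(y^k)^T(T'-z_kR')y^k$. We
differentiate \eqref{form} with $c_a'=-d_ac_a$ and find
$z_k'=2(z_k^2+\ep)\sum_ad_ab_a^k$. On the other hand,
$z_k'=-(z_k^2+\ep)\tau_k'$ by \eqref{ident}. This proves the formula, which
by \eqref{bpq} can be written as $\tau_k'=-2S(\tau_k)\int p_kq_k\,dx$.

The quadratic form $\psi^T\diag(1,\ep)\psi$ is invariant under $\exp(vB)$.
Hence the function
\[
\psi_k^T\diag(1,\ep)\psi_k=p_k^2+q_k^2+2C(\tau_k)p_kq_k
\]
is continuous at the atoms. It vanishes at infinity, and its derivative
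away from the atoms is $2\kappa(p_k^2-q_k^2)$. It follows that
$\int p_k^2\,dx=\int q_k^2\,dx=1/(2\kappa)$. The Schwarz inequality now
gives the estimate.
\end{proof}

\subsection{Monotonicity of the partial sums}

Increasing $\kappa$ has the same effect on \eqref{pencil} as pulling the
atoms apart. The individual $\tau_k$ need not increase with $\kappa$, but
the sums
\[
\Sigma_j(\kappa)=\tau_1(\kappa)+\dots+\tau_j(\kappa)\quad(1\le j\le n_+),
\qquad \Sigma_0=0,
\]
do not decrease. This rests on the next lemma, which is proved in
Section 6.

\begin{lem}[Sum rule]\label{sumrule}
For $1\le a<n$ and $1\le j\le n$,
\[
b_a^1+b_a^2+\dots+b_a^j\le0 .
\]
Equality holds if $j=n$. The inequality is strict if $a=1$ and $j<n$.
\end{lem}

\begin{pro}\label{monotone}
For $0\le j\le n_+$ we have $\Sigma_j'\ge0$. The inequality is strict if
$0<j<n$, and $\Sigma_j'=0$ if $j=n$. Moreover, for $1\le k\le n_+$,
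\begin{equation}\label{lower}
\Sigma_{k-1}'\ge\Gamma_+(\psi_k),\qquad \Sigma_k'\ge\Gamma_-(\psi_k).
\end{equation}
\end{pro}

\begin{proof}
Let $\beta_a^j=-\sum_{k\le j}b_a^k$. By Lemma \ref{slope},
$\Sigma_j'=2\sum_ad_a\beta_a^j$, so the first assertions follow from Lemma
\ref{sumrule}. Since $b_a^k=\beta_a^{k-1}-\beta_a^k$ is a difference of
nonnegative numbers, we have $\beta_a^{k-1}\ge(b_a^k)_+$ and
$\beta_a^k\ge(b_a^k)_-$. Together with \eqref{Gamma}, this gives
\eqref{lower}.
\end{proof}

\subsection{The inequality for arrays}

We return to the fixed mass $m$. The number $m\ell(\theta)$ is an eigenvalue
of $H_{m,\mu}$ if and only if $\theta$ is a zero of one of the functions
\[
F_k(\theta)=\theta-\tau_k(mr(\theta)),\qquad 1\le k\le n_+ .
\]
At such a zero, Lemma \ref{slope} and \eqref{ident} give
$F_k'(\theta)\ge1-|\ell(\theta)|>0$. Hence each $F_k$ has at most one zero,
where it passes from negative to positive values. Since $F_1>F_2>\cdots$,
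the function
\[
j(\theta)=\#\{k\,|\,F_k(\theta)\ge0\}
\]
is a nondecreasing, right continuous step function. It jumps from $k-1$ to
$k$ at the zero of $F_k$, and it has no other jumps. We define
\[
\mathcal E(\mu)=\int_\Theta m|r'(\theta)|\,
\Sigma'_{j(\theta)}(mr(\theta))\,d\theta .
\]
The integrand is nonnegative by Proposition \ref{monotone}.

\begin{pro}\label{array}
$\Phi(\mu)+\mathcal E(\mu)\le M(\mu)$.
\end{pro}

\begin{proof}
Let $Z$ be the set of zeros of the $F_k$, and let
$G(\theta)=\Sigma_{j(\theta)}(mr(\theta))$. Since $0\le G(\theta)\le n\theta$,
we have $G(0+)=0$. At a point $\theta\in Z$ the function $G$ jumps by
$\theta$, and elsewhere it is smooth. Therefore, if $r'>0$ on $(0,t)$,
\begin{equation}\label{G}
G(t)=\sum_{\theta\in Z,\ \theta\le t}\theta
+\int_0^tm|r'|\,\Sigma'_{j(\theta)}(mr(\theta))\,d\theta .
\end{equation}

Let $\ep=-1$. Then \eqref{G} holds for every $t>0$, and Proposition
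\ref{monotone} gives
\[
G(t)\le\Sigma_{n_+}(mr(t))\le\lim_{\kappa\to\infty}\Sigma_{n_+}(\kappa)
=\sum_a(v_a)_+ .
\]
We conclude by letting $t\to\infty$.

Let $\ep=1$. We use \eqref{G} with $t=\pi/2$. For the other half of the gap
we consider
\[
\tilde G(\theta)=\sum_{k>j(\theta)}\big(\pi-\tau_k(mr(\theta))\big).
\]
Since $0\le\tilde G(\theta)\le n(\pi-\theta)$, we have $\tilde G(\pi-)=0$.
At $\theta\in Z$ this function jumps by $-(\pi-\theta)$. Elsewhere its
derivative is $mr'\Sigma'_{j(\theta)}(mr(\theta))$, because $\Sigma_n$ is
constant. As $r'<0$ on $(\pi/2,\pi)$, we obtain
\[
\tilde G(\pi/2)=\sum_{\theta\in Z,\ \theta>\pi/2}(\pi-\theta)
+\int_{\pi/2}^\pi m|r'|\,\Sigma'_{j(\theta)}(mr(\theta))\,d\theta .
\]
Adding the two identities gives
\[
\Phi(\mu)+\mathcal E(\mu)=G(\pi/2)+\tilde G(\pi/2)=\sum_{k=1}^nf(\tau_k(m)).
\]
Since the $\tau_k$ are arranged in increasing order,
\[
\sum_{k=1}^nf(\tau_k(\kappa))
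=\min_{0\le j\le n}\big[2\Sigma_j(\kappa)-\Sigma_n+(n-j)\pi\big].
\]
By Proposition \ref{monotone}, the right-hand side is nondecreasing in
$\kappa$. Its limit as $\kappa\to\infty$ is
$\sum_a\dist(v_a,\pi\mathbb Z)$, which is at most $M(\mu)$.
\end{proof}

\begin{Rema}
The absolute value in \eqref{el} cannot be dropped, even for $\mu\ge0$. Take
$\ep=1$ and two atoms of weight $v\in(\pi/2,\pi)$ at distance $d$. Equation
\eqref{pencil} reduces to
\[
\sin(\theta-v)=\pm\exp(-md\sin\theta)\sin v .
\]
For large $d$ there are roots $\theta_-<v<\theta_+$ close to $v$. Since
$\sin\theta_+<\sin\theta_-$, we have $\theta_+-v>v-\theta_-$. Hence
$\sum\arccos(\lambda/m)>\mu(\R)$.
\end{Rema}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{bound}}

Lemma \ref{approx} and Proposition \ref{array} give $\Phi(\mu)\le M(\mu)$.
Since $f$ is bounded away from zero on compact subsets of $\Theta$, each
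compact subset of $m\ell(\Theta)$ contains only finitely many points of the
spectrum. These points are isolated, so they are eigenvalues. They are
simple by Proposition \ref{wellposed}. \qed

\subsection{Proof of Theorem \ref{optimal}}

\begin{proof}[Proof of {\rm(i)}]
For a single atom of weight $v$, equations \eqref{det}, \eqref{jump} and
\eqref{eigvec} show that $m\ell(\theta)$ is an eigenvalue exactly when
$S(\theta-v)=0$. Thus $\Phi=\dist(v,\pi\mathbb Z)$ if $\ep=1$, and
$\Phi=v_+$ if $\ep=-1$. This settles the case of one atom.

Now suppose that $\Phi(\mu)=M(\mu)>0$, and let $\mu_\nu$ be as in Lemma
\ref{approx}. Their nonzero weights are rational, so Section 4 applies to
them for large $\nu$. By Proposition \ref{array},
$\mathcal E(\mu_\nu)\to0$. Choose an eigenvalue $m\ell(\theta_*)$ of
$H_{m,\mu}$ and a real eigenfunction $\psi$, written as in \eqref{pq} with
$\tau=\theta_*$.

\emph{Step 1: $pq=0$ almost everywhere.} Suppose not. Then one of the two
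numbers $\Gamma_\pm(\psi)$ is positive. We denote it by
$\Gamma(\psi)=2\gamma$. The eigenvalue is isolated and simple, so by
Proposition \ref{wellposed} its eigenprojection is norm continuous in the
mass and in $P$. Hence there is a neighbourhood $\mathcal N$ of
$(\theta_*,mr(\theta_*))$ such that, for all large $\nu$, every bound state
of $\mu_\nu$ with parameters in $\mathcal N$ satisfies $\Gamma\ge\gamma$.

Let $I=[\theta_*-\eta,\theta_*+\eta]$ with $\eta>0$ small. For large $\nu$,
the operator $H_{m,\mu_\nu}$ has exactly one eigenvalue $m\ell(\theta_\nu)$
with $\theta_\nu\in I$, and $\theta_\nu\to\theta_*$. Let $k=k(\nu)$ be the
index with $F_k(\theta_\nu)=0$. The bound on $\tau_k'$ in Lemma \ref{slope}
does not depend on the array. So we can choose $\eta$ independently of $\nu$
in such a way that
\[
\big(\tau_k(mr(\theta)),\,mr(\theta)\big)\in\mathcal N
\quad\hbox{for all }\theta\in I .
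\]
In $I$ we have $j=k-1$ to the left of $\theta_\nu$ and $j=k$ to the right.
By \eqref{lower}, the integrand of $\mathcal E(\mu_\nu)$ is at least
$\gamma m|r'|$ on one of these two intervals. Since $r'$ has at most one
zero, this contradicts $\mathcal E(\mu_\nu)\to0$.

\emph{Step 2: $\mu$ is an array.} The function $\phi=U\psi$ is continuous,
and it never vanishes by \eqref{ode}. By Step 1, all the one-sided limits
$\psi(x\pm)$ are therefore nonzero multiples of $e(\theta_*/2)$ or of
$e(-\theta_*/2)$. By \eqref{det} and \eqref{jump}, the weight $v$ of any
atom satisfies $S(v)=0$ or $S(v\pm\theta_*)=0$. Thus $|v|\ge f(\theta_*)$,
and there are only finitely many atoms.

On an open interval without atoms, $\psi$ is continuous, so it stays
parallel to a single vector $e(t_0)$ with $t_0=\pm\theta_*/2$. By
\eqref{ode} and \eqref{eigvec}, $\phi'$ is a constant multiple of $\phi$
there, and so $\phi$ has constant direction. This direction is that of
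$e(t_0-P(x))$. Hence the continuous function $P$ is constant on the
interval, which proves that $\mu$ is an array.

\emph{Step 3: there is only one atom.} No atom has $S(v)=0$, since removing
it would lower $M$ without changing $\Phi$. Proposition \ref{array} now
gives $\mathcal E(\mu)=0$. On the two sides of $\theta_*$, the function $j$
takes two consecutive values $k-1$ and $k$. If $n\ge2$, one of them lies
strictly between $0$ and $n$, and then $\mathcal E(\mu)>0$ by Proposition
\ref{monotone}. Therefore $n=1$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The lower bound is Theorem \ref{bound}. For the upper bound, set
$w_a=\theta_a-\pi$ if $\ep=1$ and $\theta_a>\pi/2$, and set $w_a=\theta_a$
otherwise. Then $|w_a|=f(\theta_a)$. For small $h>0$, let $\chi_h\ge0$ be a
smooth function of integral $1$ supported in $[0,h]$. We consider
\[
V(x)=\sum_{a=1}^Nv_a\,\chi_h(x-a/h),\qquad
v\in Q=\prod_{a=1}^N[w_a-\eta,w_a+\eta].
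\]

Fix $k$. We write the transfer matrices for $\lambda=m\ell(\theta_k)$ in the
basis $e(-\theta_k/2)$, $e(\theta_k/2)$. As $h\to0$, the matrix across the
$a$-th bump tends to $\exp(v_aB)$, uniformly in $v\in Q$. By \eqref{det},
the $(1,1)$ entry of this limit is $S(\theta_k-v_a)/S(\theta_k)$. The matrix
between two bumps is diagonal, and it tends to $\diag(1,0)$ after division
by its first entry.

Let $\Delta_k^h(v)$ be the $(1,1)$ entry of the product of these matrices,
with the diagonal ones so normalized. It is continuous in $v$, and it
vanishes exactly when $m\ell(\theta_k)$ is an eigenvalue. Moreover,
\[
\Delta_k^h(v)\to\prod_{a=1}^N\frac{S(\theta_k-v_a)}{S(\theta_k)}
\quad\hbox{uniformly on }Q\hbox{ as }h\to0 .
\]
For small $\eta$, the factors with $a\ne k$ do not vanish on $Q$, while the
factor with $a=k$ has opposite signs on the faces $v_k=w_k\pm\eta$. Hence,
for small $h$, each $\Delta_k^h$ has opposite signs on the $k$-th pair of
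faces. By the Poincar\'e--Miranda theorem, these functions have a common
zero in $Q$. The corresponding potential has the required eigenvalues and
satisfies $\int|V|\,dx\le\sum_kf(\theta_k)+N\eta$.
\end{proof}

\subsection{Proof of Corollaries \ref{corFS} and \ref{corW}}

\begin{proof}[Proof of Corollary \ref{corFS}]
If $\theta=\arccos(|\lambda|/m)$, then
\[
(m-|\lambda|)^{1/2}=\sqrt{2m}\,\sin(\theta/2)\le\sqrt{m/2}\;\theta .
\]
So the inequality follows from \eqref{el}. The constant is optimal by
Theorem \ref{optimal}(ii) with $N=1$ and $\theta_1\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corW}]
A Dirac expression with locally integrable coefficients is in the limit
point case at $\pm\infty$ (see \cite{Wei}). Thus $H=J\,d/dx+W\sigma_3$ is
self-adjoint on its maximal domain, and the compactly supported elements
of this domain form a core.

Let $V_\nu=t-W$ on $[-\nu,\nu]$ and $V_\nu=0$ elsewhere, and put
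$H_\nu=D_t-V_\nu\sigma_3$. For $\psi$ in the core, we have
$(H_\nu-i)^{-1}(H-i)\psi=\psi$ when $\nu$ is large. Hence $H_\nu\to H$ in
the strong resolvent sense. We apply \eqref{sc} to $H_\nu$ and pass to the
limit in finite partial sums, as in Lemma \ref{approx}.
\end{proof}

\section{Proof of the lemmas}

It remains to prove the two lemmas on equation \eqref{pencil} that were
used in Section 4.

\subsection{Proof of Lemma \ref{factor}}

If $z^2+\ep=0$, then $(\zeta_a-z)(\zeta_a+z)=s_a^{-2}$. Each bracket in
\eqref{form} is therefore a multiple of a square:
\[
y^T(T-zR)y=\sum_{a=1}^n(\zeta_a-z)
\big(y_a-s_a(\zeta_a+z)c_{a-1}y_{a-1}\big)^2 .
\]
In other words,
\begin{equation}\label{LDL}
T-zR=L^T\diag(\zeta_a-z)\,L,
\end{equation}
where $L$ is lower triangular with unit diagonal. So $T-zR$ is invertible.
The first row of $L^{-1}$ is $(1,0,\dots,0)$, and hence
\[
\big((T-zR)^{-1}\big)_{11}=(\zeta_1-z)^{-1}=s_1^2(\zeta_1+z).
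\]

For $\ep=1$ there is nothing more to prove. Let $\ep=-1$. Then
$|\zeta_a|>1$, so both $\zeta_a-1$ and $\zeta_a+1$ have the sign of $v_a$. We
apply Sylvester's law of inertia to \eqref{LDL} with $z=1$ and with $z=-1$.
It shows that the number of $z_k>1$ and the number of $z_k>-1$ are both
equal to the number of positive weights. Since $-1$ is not an eigenvalue,
no $z_k$ lies in $[-1,1]$. \qed

\subsection{Proof of Lemma \ref{sumrule}}

Fix $a<n$, and write $s=s_{a+1}$ and $\zeta=\zeta_{a+1}$. Let $\hat T$ and
$\hat R$ be the blocks of $T$ and $R$ with indices $a+1,\dots,n$. By
\eqref{form}, they are the matrices of the array formed by the atoms at
$x_{a+1},\dots,x_n$. In particular, Lemma \ref{factor} applies to them.

Let $\xi_l$ be the eigenvalues of $\hat Tu=\xi\hat Ru$, with real
$\hat R$-orthonormal eigenvectors $u^l$. We extend the $u^l$ by zero to
vectors in $\R^n$. We know that $u^l_{a+1}\ne0$ and $\xi_l^2+\ep>0$. The
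first diagonal entry of $(\hat T-z\hat R)^{-1}$ is
\[
g(z)=\sum_l\frac{(u^l_{a+1})^2}{\xi_l-z}.
\]
By Lemma \ref{factor}, the function $s^{-2}g(z)-\zeta-z$ vanishes at the two
simple zeros of $z^2+\ep$. Its quotient by $z^2+\ep$ is thus a rational
function that tends to zero at infinity and has poles only at the $\xi_l$.
Comparing residues, we obtain
\begin{equation}\label{partial}
\frac{s^{-2}g(z)-\zeta-z}{z^2+\ep}=\sum_l\frac{\omega_l}{\xi_l-z},
\qquad
\omega_l=\frac{(u^l_{a+1})^2}{s^2(\xi_l^2+\ep)}>0 .
\end{equation}

Let $\hat y^k=(y^k_{a+1},\dots,y^k_n)^T$. The last $n-a$ rows of
\eqref{pencil} read
\begin{equation}\label{rows}
(\hat T-z_k\hat R)\,\hat y^k=s^{-1}c_ay_a^k\,(1,0,\dots,0)^T .
\end{equation}
Pairing this equation with $u^l$ gives
\begin{equation}\label{overlap}
(\xi_l-z_k)\,(y^k)^TRu^l=s^{-1}c_a\,y_a^k\,u^l_{a+1}.
\end{equation}
If $y_a^k\ne0$, then \eqref{overlap} shows that $z_k\ne\xi_l$ for all $l$,
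and \eqref{rows} gives $y^k_{a+1}=s^{-1}c_ay_a^k\,g(z_k)$. Define
\[
t_{kl}=\frac{(c_ay_a^k)^2}{\xi_l-z_k}\quad\hbox{if }y_a^k\ne0,\qquad
t_{kl}=0\quad\hbox{if }y_a^k=0 .
\]
In either case, \eqref{b} and \eqref{partial} yield
\begin{equation}\label{bt}
b_a^k=\sum_l\omega_l\,t_{kl}.
\end{equation}

Fix $l$. By \eqref{overlap}, for every $k$,
\[
t_{kl}=\frac{sc_a}{u^l_{a+1}}\;y_a^k\,(y^k)^TRu^l .
\]
The vectors $y^k$ form an $R$-orthonormal basis of $\R^n$. Consequently,
\[
\sum_{k=1}^nt_{kl}=\frac{sc_a}{u^l_{a+1}}\,u_a^l=0 .
\]
Since $z_k$ decreases with $k$, the sequence $t_{1l},\dots,t_{nl}$ consists
of nonpositive terms followed by nonnegative terms. Its total is zero, so
all its partial sums are nonpositive. If $a=1$, none of the terms vanishes,
because $y_1^k\ne0$. The partial sums with fewer than $n$ terms are then
strictly negative. Multiplying by $\omega_l>0$, summing over $l$ and using
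\eqref{bt}, we obtain all three assertions of the lemma. \qed

\end{document}
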